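\documentclass[aps,pre,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\title{Damping Threshold for the Averaged Dynamics of Rapidly Driven Kinks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The expansion of Kivshar, Gr{\o}nbech-Jensen, and Parmentier replaces a
rapidly driven sine-Gordon equation by an autonomous one, formally to any
order in the inverse frequency $\omega^{-1}$. We determine when the true
field obeys that equation. For a parametric force $\omega P'(\omega t)
\sin\phi$ the answer depends on one number, $\Gamma=2\max_n|P_n|$, where
$P_n$ are the Fourier coefficients of $P$. If the damping $\gamma$ exceeds
$\Gamma$, we prove that on a ring of length $L$ the averaged equation holds
to every order and for all times after a transient. This is true for initial
energies up to order $\omega^2$, and {\em for all smooth initial data} if
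$\gamma L\le4\pi$. If $\gamma<\Gamma$, we construct exact solutions that
violate the averaged equation {\em in its leading order}. On the infinite
line we prove that for $\gamma>\Gamma$ every monotone subluminal kink joining
stable states of the averaged equation gives an exact, asymptotically stable
kink of the driven system. For the unbiased parametric model this threshold
is again sharp. Direct driving and rotating backgrounds are included as the
case $\Gamma=0$.
\end{abstract}

\maketitle

\section{Introduction}

A fast periodic force changes the potential felt by slow motion, as the
inverted pendulum shows \cite{LL}. In the sine-Gordon (SG) model this effect
reshapes the usual kinks and creates $\pi$-kinks \cite{KGS}. Kivshar,
Gr{\o}nbech-Jensen, and Parmentier \cite{KGP} gave a recursion that produces
the equation for the slow field to any order in $\omega^{-1}$. Its leading
term is a renormalized SG equation for a direct force, and the double SG
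equation for the parametric force $\Delta\omega\cos(\omega t)\sin\phi$.
Normal forms and other drives were treated later \cite{ZML,ZMG,AQM}, and
high-order expansions remain under study \cite{BP}. These constructions are
formal. They assume that the Fourier coefficients of the field vary slowly,
although a continuous system always has short waves in resonance with the
drive. The resulting linear instability is known for the driven SG model
\cite{Citro,BO} and for modulated condensates, where simulations show that
it destroys the averaged picture \cite{Braden}. For condensates, Billam
{\em et al.} \cite{Billam} computed the damping that removes the linear
instability of a uniform state. On the rigorous side, exponentially small
remainders are known for very smooth data in Hamiltonian problems \cite{MS},
and attractors of damped wave equations have been studied for large
oscillating additive forces \cite{VC}. The closest result is that of Zelik
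\cite{Zelik}. For an oscillating nonlinearity of order one he proved
convergence of attractors to the averaged attractor when the initial energy
is not too large, and he gave examples with additional resonant states at
high energy. None of these theorems gives the threshold for a parametric
force of order $\omega$, whose resonant growth rate stays finite as
$\omega\to\infty$.

Here we find the damping needed for the expansion of Ref.~\cite{KGP} to
describe the long-time dynamics, and we prove both sufficiency and
sharpness. For the cosine drive the condition is $\gamma>\Delta$. The main
step is an inequality showing that SG waves of {\em arbitrary} amplitude
cannot draw energy from the drive at a higher relative rate than
infinitesimal ones. It turns the linear threshold of a uniform state into a
threshold for the full nonlinear problem. The threshold involves only the
largest harmonic of $P$, whereas the averaged potential involves all of them.
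A given averaged potential can therefore be realized with arbitrarily weak
damping.

Section~\ref{s2} sets up the expansion and states the main theorem, which is
proved in Sec.~\ref{s3}. Section~\ref{s4} constructs the solutions that
violate the averaged equation below the threshold. Kinks on the infinite
line are treated in Sec.~\ref{s5}, and Sec.~\ref{s6} sums up the results
and their limits.

\section{Driving force of arbitrary waveform}\label{s2}

\subsection{Asymptotic expansions}

Put $\theta=\omega t$ and $\eta=\omega^{-1}$. We study the equation
\begin{equation}\label{sg}
\phi_{tt}-\phi_{xx}+\gamma\phi_t=\omega P'(\theta)\sin\phi
+h(\theta,\phi,\eta),
\end{equation}
with fixed $\gamma>0$. The real functions $P=\sum_{n\ne0}P_ne^{in\theta}$ and
$h$ are smooth and $2\pi$-periodic in $\theta$ and $\phi$, and $h$ is smooth
up to $\eta=0$. We define
\begin{equation}
\Gamma=2\max_n|P_n| .
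\end{equation}
The parametric model of Ref.~\cite{KGP} has $P=\Delta\sin\theta$ and
$h=f-\sin\phi$, so $\Gamma=\Delta$. For the direct force
$f+\delta\omega^2\cos\omega t$, write the physical field as
$\phi+\nu\theta+\chi$, where $\nu$ is an integer and
$\chi=-\delta\,{\rm Re}[e^{i\theta}/(1-i\gamma\eta)]$. This gives
Eq.~(\ref{sg}) with $P=0$ and $h=f_1-\sin(\phi+\nu\theta+\chi)$, where
$f_1=f-\gamma\nu\omega$ is held fixed. A rotating background has $\nu\ne0$.

We first arrange the recursion of Ref.~\cite{KGP} in a form suited to error
estimates. A {\em local function} of two fields $\Phi,\Psi$ is a smooth
function of $\theta$, $\Phi$, $\Psi$, and finitely many $x$-derivatives of
the fields, periodic in $\theta$ and $\Phi$. We seek formal series
\begin{equation}\label{ans}
\phi=\Phi+\sum_{j\ge1}\eta^j\zeta_j,\qquad \Phi_t=\Psi,\qquad
\Psi_t=\Phi_{xx}-\gamma\Psi+\sum_{j\ge0}\eta^jG_j ,
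\end{equation}
with local coefficients. The $G_j$ do not depend on $\theta$, and the
$\zeta_j$ have zero $\theta$-average, $\av{\zeta_j}=0$. The time derivative
acts as $\omega\partial_\theta+{\cal D}$, where ${\cal D}$ differentiates
the fields according to Eq.~(\ref{ans}).

At order $\eta^{-1}$, Eq.~(\ref{sg}) gives
$\partial_\theta^2\zeta_1=P'\sin\Phi$. At order $\eta^j$, $j\ge0$, it
expresses $\partial_\theta^2\zeta_{j+2}+G_j$ through
$\zeta_1,\dots,\zeta_{j+1}$ and $G_0,\dots,G_{j-1}$. The mean of this
relation fixes $G_j$, and the remainder fixes $\zeta_{j+2}$. The series are
thus unique, and the leading averaged equation is
\begin{equation}\label{avg}
\Phi_{tt}-\Phi_{xx}+\gamma\Phi_t=G_0(\Phi),\qquad
G_0=\av{h(\cdot,\Phi,0)}-\av{P^2}\sin\Phi\cos\Phi .
\end{equation}
For the cosine drive $\av{P^2}=\Delta^2/2$, and this is the double SG
equation. For the direct force $G_0=f_1-J_\nu(\delta)\sin(\Phi-\nu\pi/2)$.

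\subsection{Validity of the averaged equation}

To test the expansion we need a definition of the slow field that does not
rely on it. Fix a real Schwartz function ${\cal K}$ whose Fourier transform
equals one near zero and is supported in $(-\frac12,\frac12)$. For an exact
solution, extended by zero to $t<0$, set
\begin{equation}\label{filter}
\Phi(x,t)=\int{\cal K}(\vartheta)\,\phi(x,t+\eta\vartheta)\,d\vartheta .
\end{equation}
This removes all frequencies from $\omega/2$ upward. We work on a ring,
$\phi(x+L,t)=\phi(x,t)+2\pi Q$, with any integer topological charge $Q$.

{\bf Theorem 1.} {\em Let $\gamma>\Gamma$, and fix $L$ and $Q$. There are
$c,\omega_0>0$ such that for $\omega\ge\omega_0$ every smooth solution with
\begin{equation}\label{init}
\int_0^L(\phi_t^2+\phi_x^2)\,dx\le c\,\omega^2\quad\mbox{at }t=0
\end{equation}
satisfies, for all integers $N,p\ge0$,
\begin{align}
\limsup_{t\to\infty}\Big\|\Phi_{tt}-\Phi_{xx}+\gamma\Phi_t
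-\sum_{j=0}^N\eta^jG_j\Big\|_{C^p}&\le C_{N,p}\,\eta^{N+1},\label{res1}\\
\limsup_{t\to\infty}\Big\|\phi-\Phi-\sum_{j=1}^N\eta^j\zeta_j\Big\|_{C^p}
&\le C_{N,p}\,\eta^{N+1}.\label{res2}
\end{align}
Here $G_j,\zeta_j$ are evaluated on $(\Phi,\Phi_t)$, the norms are taken in
$x$, and $C_{N,p}$ depends on neither $\omega$ nor the solution. If
$\gamma L\le4\pi$, or if $P=0$, condition (\ref{init}) can be dropped.}

The inequality $\gamma L\le4\pi$ says that no nonuniform mode of the damped
wave equation on the ring is overdamped. The theorem makes no assumption on
the slow motion, which may be rotating or chaotic. Taking $N=0$ and using
Gronwall's inequality, one also finds that on every sufficiently late
interval of length $T$ the field is within $Ce^{CT}/\omega$ of an exact
solution of Eq.~(\ref{avg}).

\section{Damping above the threshold}\label{s3}

Throughout this section $\gamma>\Gamma$ and $\omega$ is large. We write
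$\|\cdot\|$ for the $L^2$ norm in $x$ and put $X=H^1\times L^2$. Positive
constants $C,c,\kappa$ are independent of $\omega$ and of the solution.

The large term in Eq.~(\ref{sg}) is removed by the usual shift of the
momentum \cite{BM,ZML}. With
\[
m=P\cos\phi,\quad s=P\sin\phi,\quad v=\phi_t-s,\quad w=\phi_x,\quad
F=h-(\gamma+m)s,
\]
we obtain the exact system
\begin{equation}\label{sys}
\phi_t=v+s,\qquad v_t=w_x-(\gamma+m)v+F,\qquad w_t=v_x+mw .
\end{equation}
We abbreviate it as $Y_t={\cal F}(\theta,Y,\eta)$, with $Y=(\phi,v)$. Since
$m$, $s$, and $F$ are bounded, solutions are global, and
$E=\|v\|^2+\|w\|^2$ obeys
\begin{equation}\label{crude}
|dE/dt|\le C(E+1).
\end{equation}
The drive supplies energy through the term $m(v^2-w^2)$, which we estimate
first.

\subsection{Work done on free waves}

As in nonlinear geometric optics \cite{JMR}, we average along
characteristics. Let $\alpha=\omega(t-x)$ and $\beta=\omega(t+x)$, so that
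$\theta=(\alpha+\beta)/2$. A {\em cell} is a square of side $4\pi M$ in the
$(\alpha,\beta)$ plane, where $M$ is a positive integer. The mean over a cell
$D$ is $\av{\cdot}_D$, and the root mean square is $\|\cdot\|_D$.

The functions $e^{i\xi\alpha/2}$, $\xi\in M^{-1}\mathbb Z$, form an
orthonormal basis on a side of the cell. Denote the coefficients in this
basis by a hat. For any $Z_1(\alpha)$ and $Z_2(\beta)$,
\begin{equation}\label{bessel}
|\av{PZ_1Z_2}_D|=\Big|\sum_nP_n\hat Z_1(-n)\hat Z_2(-n)\Big|
\le\frac\Gamma2\sum_\xi|\hat Z_1||\hat Z_2|
\le\frac\Gamma2\|Z_1\|_D\|Z_2\|_D .
\end{equation}

Consider a free wave $\phi^0=u_1(\alpha)+u_2(\beta)$ of any amplitude, and a
real constant $z$. Put $v^0=\phi^0_t$, $w^0=\phi^0_x$, and
\[
e=\av{(v^0)^2+(w^0)^2}_D,\qquad
W^0=P\cos\phi^0\,[(v^0)^2-(w^0)^2+zv^0].
\]
We claim that
\begin{align}
|\av{W^0}_D|&\le\frac\Gamma2e+C_M\eta|z|e,\label{wa}\\
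|\av{W^0}_D|&\le\frac\Gamma2\big(e+z\av{v^0}_D\big)
+\frac\Gamma4\big(z^2-\av{w^0}_D^2\big)
+\frac{C}{\sqrt M}(e+z^2+\omega^2),\label{wb}
\end{align}
where only constants marked $C_M$ depend on $M$.

Let $r=v^0-w^0=2\omega u_1'$, $l=v^0+w^0=2\omega u_2'$, and $U_j=e^{iu_j}$.
The essential point is that $\cos\phi^0={\rm Re}\,U_1U_2$ factorizes, with
$|U_j|=1$. Equation (\ref{bessel}) with $Z_1=rU_1$ and $Z_2=lU_2$ bounds
$|\av{P\cos\phi^0\,rl}_D|$ by $\Gamma e/2$. Moreover $\av{Pv^0}_D=0$, and
$\cos\phi^0$ varies over the cell by at most $C_M\eta\sqrt e$. This proves
(\ref{wa}).

For (\ref{wb}), suppose first that each $U_j$ has equal values at the two
ends of its interval. Take $Z_1=(r+z/2)U_1$ and $Z_2=(l+z/2)U_2$, so that
\[
W^0={\rm Re}\,P\,(Z_1Z_2-z^2U_1U_2/4).
\]
Integration by parts gives $\hat Z_j=c_\xi\hat U_j$ with
$c_\xi=\omega\xi+z/2$. By Parseval's identity,
\[
2\av{w^0}_D=\av{Z_2\bar U_2}_D-\av{Z_1\bar U_1}_D
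=\sum_\xi c_\xi(|\hat U_2|-|\hat U_1|)(|\hat U_2|+|\hat U_1|).
\]
Since $\sum|\hat U_j|^2=1$, the Cauchy--Schwarz inequality yields
$\av{w^0}_D^2\le\sum(|\hat Z_2|-|\hat Z_1|)^2$. Therefore
\[
2\sum_\xi|\hat Z_1||\hat Z_2|\le\|Z_1\|_D^2+\|Z_2\|_D^2-\av{w^0}_D^2
=2e+2z\av{v^0}_D+\frac{z^2}2-\av{w^0}_D^2 .
\]
Applying (\ref{bessel}) to $Z_1Z_2$ and to $U_1U_2$ gives (\ref{wb}) without
its last term.

In general, add to $u_j$ on the last subinterval of length $4\pi$ a linear
function that starts from zero and makes the total increment of $u_j$ a
multiple of $2\pi$. This changes $r$ and $l$ by at most $\omega/2$, on a
fraction $1/M$ of their intervals. The function $W^0$ changes only where
$\alpha$ or $\beta$ lies in that subinterval, and it is bounded by
$C(|r|+|z|+\omega)(|l|+|z|+\omega)$. By Cauchy--Schwarz in each variable, the
left side and the first two terms on the right side of (\ref{wb}) change by
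at most $CM^{-1/2}(e+z^2+\omega^2)$. This proves (\ref{wb}).

\subsection{Energy balance}

Let $z(x,t)$ now be the periodic function with zero spatial mean and
$z_x=(\gamma/2)(w-2\pi Q/L)$. Then $|z|\le C\sqrt E$. For $\lambda=0$ or
$\lambda=\Gamma$ define
\[
H_\lambda=\int_0^L\Big[\frac{v^2+w^2}2+zv
+\Big(1-\frac\lambda{2\gamma}\Big)z^2\Big]dx .
\]
Because $\lambda<\gamma$, we have $cE\le H_\lambda\le CE$. The derivative
$z_t$ equals $(\gamma/2)(v+s)$ minus its spatial mean. Using
Eq.~(\ref{sys}) and dropping the term $-(\gamma/2L)(\int v\,dx)^2$, we find
\begin{equation}\label{dH}
\frac{dH_\lambda}{dt}\le-\frac\gamma2E-\int\Big(W+\frac\lambda2zv\Big)dx
+C(1+\sqrt E),\qquad W=m(v^2-w^2+zv).
\end{equation}
Our aim is the bound
\begin{equation}\label{Ebound}
\limsup_{t\to\infty}E\le C .
\end{equation}
For $P=0$ it follows at once from (\ref{dH}) with $\lambda=0$, for all data.
For $P\ne0$, the same computation with $\phi_t$ in place of $v$, and with the
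whole right side of Eq.~(\ref{sg}) treated as a force of size $C\omega$,
shows that every solution eventually satisfies $E\le K\omega^2$ with a fixed
$K$. We may thus work in this range of energies.

Let $D$ be the cell centered at $(x,t)$. It is the set
$|x'-x|+|t'-t|\le t_M$, where $t_M=2\pi M\eta$. Integrating a cell mean over
$x$ gives the spatial integral convolved in time with the kernel
$(t_M-|t|)_+/t_M^2$. A tilde denotes this convolution. By (\ref{crude}),
$E+1$ changes across a cell only by a factor $1+O(t_M)$.

We compare $\phi$ on $D$ with the free wave $\phi^0$ equal to the
$\alpha$-mean of $\phi$, plus its $\beta$-mean, minus $\av\phi_D$. The
difference $\varrho=\phi-\phi^0$ has zero mean in each variable. Since
$\partial_t^2-\partial_x^2=4\omega^2\partial_\alpha\partial_\beta$,
Eq.~(\ref{sg}) gives $|\varrho_{\alpha\beta}|\le C(\eta+\eta^2|v|)$. Hence
\[
\sup_D|\varrho|+\|\varrho_\alpha\|_D+\|\varrho_\beta\|_D
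\le C_M(\eta+\eta^2\|v\|_D).
\]
Also $\|v\|_D^2\le C\omega(E+1)\le C\omega^3$. It follows that
\begin{equation}\label{approx}
\begin{gathered}
\sup_D|\varrho|\le C_M\eta^{1/2},\qquad
\|v-v^0\|_D+\|w-w^0\|_D\le C_M(1+\eta\|v\|_D),\\
\sup_D|z-\av z_D|\le C_M\eta^{1/2}(1+\sqrt E).
\end{gathered}
\end{equation}
The last bound holds because a function whose $x$- and $t$-derivatives are
bounded in $L^2_x$ is H\"older continuous in $(x,t)$ with exponent $1/2$.

We apply (\ref{wa}) or (\ref{wb}) to $\phi^0$ and the constant $\av z_D$, and
integrate over $x$. By (\ref{approx}) and Cauchy--Schwarz, replacing the free
wave by the true field in these inequalities costs at most
$C_M(\eta^{1/2}E+\sqrt E+1)$.

With $M=1$ and $\lambda=0$, inequalities (\ref{wa}) and (\ref{dH}) give
\[
\frac{d\tilde H_0}{dt}\le
-\Big[\frac{\gamma-\Gamma}2-C\eta^{1/2}-C\eta\sqrt E\Big]E+C(1+\sqrt E).
\]
There is thus a $c_1>0$ such that $d\tilde H_0/dt\le-\kappa\tilde H_0+C$ as
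long as $E\le c_1\omega^2$. Since $\tilde H_0+1$ is comparable to $E+1$, a
solution with $E\le c_2\omega^2$ at some instant never leaves this range, if
$c_2$ is small enough. It then satisfies (\ref{Ebound}). This covers the data
(\ref{init}).

Now let $\gamma L\le4\pi$, with arbitrary data. As a function of $x$,
$\av z_D$ has zero mean and derivative $(\gamma/2)(\av w_D-2\pi Q/L)$.
Wirtinger's inequality gives
\[
\int\av z_D^2\,dx\le\Big(\frac{\gamma L}{4\pi}\Big)^2\int\av w_D^2\,dx
\le\int\av w_D^2\,dx .
\]
Use (\ref{wb}) in (\ref{dH}) with $\lambda=\Gamma$. The terms in $zv$ cancel,
and with $E\le K\omega^2$ we obtain
\[
\frac{d\tilde H_\Gamma}{dt}\le-\frac{\gamma-\Gamma}2\tilde E
+CM^{-1/2}\omega^2+C_M\omega^{3/2}.
\]
Choose first $M$ and then $\omega_0$ large. Every solution then reaches the
range $E\le c_2\omega^2$, and (\ref{Ebound}) holds for all data.

\subsection{Higher derivatives}

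We next show that the linearized flow contracts up to a term of lower order.
Estimates of this form are a standard tool for dissipative waves \cite{CL};
what matters here is uniformity in $\omega$ for every $\gamma>\Gamma$.

Take a solution, on the ring or on the line, for which $w$ is bounded in
$L^2$ and $v$ in $L^2+L^\infty$ during $[t_0,t]$. Let $y=(a,b)$ solve the
linearized system with a source, $y_t={\cal F}_Y\,y+\sigma$. Then
\begin{equation}\label{lin}
\|y(t)\|_X^2\le Ce^{-\kappa(t-t_0)}\|y(t_0)\|_X^2
+C\int_{t_0}^te^{-\kappa(t-t')}\big(\|a\|^2+\|\sigma\|_X^2\big)dt' .
\end{equation}
The constants and the required size of $\omega$ depend on the solution only
through the stated bounds.

To see this, write the linearized system as
\begin{equation}\label{linsys}
a_t=b+g_0,\qquad b_t=a_{xx}-(\gamma+m)b+g_1,\qquad a_{xt}=b_x+ma_x+g_2,
\end{equation}
where $g_0=ma+\sigma_1$, $g_1=(sv+F_\phi)a+\sigma_2$, and
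$g_2=-swa+\sigma_{1x}$. Since
$\sup|a|\le\varepsilon\|a_x\|+C_\varepsilon\|a\|$, we have
\begin{equation}\label{g}
\|g\|\le\varepsilon\|y\|_X+C_\varepsilon(\|a\|+\|\sigma\|_X)
\end{equation}
for any $\varepsilon>0$. The functional
$J=\frac12\int(b^2+a_x^2+\gamma ab+\gamma^2a^2)dx$ is comparable to
$\|y\|_X^2$. With $r=b-a_x$ and $l=b+a_x$,
\[
\frac{dJ}{dt}\le-\frac\gamma2(\|b\|^2+\|a_x\|^2)-\int mrl\,dx
+C(\|a\|+\|g\|)\|y\|_X .
\]
By Eq.~(\ref{linsys}),
$|r_\beta|+|l_\alpha|\le C\eta(|b|+|a_x|+|g|)$. On a cell with $M=1$ the
factor $\cos\phi$ is constant up to $O(\eta^{1/2})$. Replacing $r$ by its
$\beta$-mean and $l$ by its $\alpha$-mean, we get from (\ref{bessel})
\[
|\av{mrl}_D|\le\Big(\frac\Gamma2+C\eta^{1/2}\Big)\av{b^2+a_x^2}_D
+C\eta\|g\|_D^2 .
\]
Together with (\ref{g}), this shows that $d\tilde J/dt+\kappa\tilde J$ is at
most the convolution of $C(\|a\|^2+\|\sigma\|_X^2)$. We integrate from
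$t_0+t_M$ to $t-t_M$. The two end intervals, and the case $t-t_0<2t_M$, are
covered by the rough bound $|dJ/dt|\le C(J+\|\sigma\|_X^2)$. This proves
(\ref{lin}).

On the ring we apply (\ref{lin}) to $y=\partial_x^pY$, starting at a late
time. For $p=1$ we have $\sigma=0$ and $a=w$, which is bounded in $L^2$ by
(\ref{Ebound}). For $p\ge2$, each term of $\sigma$ is a smooth function of
$(\theta,\phi,\eta)$ times factors $\partial_x^j\phi$ with $1\le j<p$. In the
second component there may also be one factor $\partial_x^jv$ with $j<p$. So
$\|\sigma\|_X$ and $\|a\|$ are controlled by the preceding steps. By
induction,
\begin{equation}\label{smooth}
\limsup_{t\to\infty}\big(\|v\|_{C^p}+\|w\|_{C^p}\big)\le C_p
\qquad\mbox{for all }p,
\end{equation}
with one and the same $\omega_0$. Thus the slow variation in $x$, which the
formal theory assumes, is forced by the dynamics.

\subsection{Error of the expansion}

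The series (\ref{ans}) defines a formal map $(\Phi,\Psi)\mapsto(\phi,v)$ that
conjugates the averaged system to Eq.~(\ref{sys}). It is the identity plus
$O(\eta)$, because $\partial_\theta\zeta_1=P\sin\Phi$. It therefore has a
formal inverse with local coefficients. Truncate the inverse after order
$n=N+2$ and apply it to the exact solution. Call the result
$Y^\sharp=(\Phi^\sharp,\Psi^\sharp)$.

By (\ref{smooth}), at late times all arguments of the local functions
involved lie in a fixed compact set, modulo the periods. Taylor's theorem in
$\eta$ then turns the formal identities into estimates, valid in every $C^p$.
The pair $Y^\sharp$ obeys the truncated averaged system up to $O(\eta^n)$.
The exact quantities $\phi$, $\phi_t$, and $\phi_{tt}$, which
Eqs.~(\ref{sg}) and (\ref{sys}) express through $Y$, equal their truncated
series at $Y^\sharp$ up to $O(\eta^{n-1})$. The $\theta$-averages of these
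three series are $\Phi$, $\Psi$, and ${\cal D}\Psi$, since ${\cal D}$
commutes with averaging.

It remains to show that the filter (\ref{filter}) performs this average. Let
$R$ be a local function or $\Phi$ itself. Repeated integration of the
equation for $Y^\sharp$ gives, with ${\cal D}$ truncated and uniformly in
$\theta'$,
\[
R(\theta',Y^\sharp(t+\eta\vartheta))=\sum_{i<n}\frac{(\eta\vartheta)^i}{i!}
({\cal D}^iR)(\theta',Y^\sharp(t))+O\big(\eta^n(1+|\vartheta|)^n\big).
\]
For smooth periodic $B$, the integral
$\int{\cal K}(\vartheta)\vartheta^iB(\theta+\vartheta)d\vartheta$ equals
$\av B$ if $i=0$ and vanishes if $i\ge1$. Setting $\theta'=\theta+\vartheta$,
we see that the filter maps $R$ to $\av R(Y^\sharp(t))+O(\eta^n)$. Early
times enter only through the tail of ${\cal K}$. Their contribution vanishes
as $t\to\infty$, since $\phi$ grows at most linearly.

Consequently $\Phi$, $\Phi_t$, and $\Phi_{tt}$ differ by $O(\eta^{N+1})$ from
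$\Phi^\sharp$, $\Psi^\sharp$, and $({\cal D}\Psi)(Y^\sharp)$. This gives
(\ref{res1}) and (\ref{res2}), and Theorem 1 is proved.

\section{Damping below the threshold}\label{s4}

An instability of short waves does not by itself contradict the averaged
equation, since the waves might leave the slow field unaffected. We now show
that they can exert a force of order one on it while their amplitude tends to
zero. Let $q\ge1$ be a harmonic with $2|P_q|=\Gamma$.

{\bf Theorem 2.} {\em Let $\Phi_*$ satisfy
$\gamma<\Gamma|\cos\Phi_*|<\Gamma$ and $G_0(\Phi_*)\ne0$. Define $d$ by
\begin{equation}\label{d}
4d^2=\Gamma^2\cos^2\Phi_*-\gamma^2,\qquad d\,G_0(\Phi_*)\tan\Phi_*>0 .
\end{equation}
For all large $\omega$, Eq.~(\ref{sg}) has a smooth solution with period
$4\pi/\omega$ in $t$ and $2\pi/k$ in $x$, where $k=q\omega/2+d$, such that
\begin{equation}\label{const}
\sup_{x,t}|\phi-\Phi_*|\le C\omega^{-1/2}.
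\end{equation}
Its energy per unit length is $O(\omega)$. These statements are uniform on
compact sets of admissible $\Phi_*$.}

To construct it, put $\tau=\theta/2$, $y=kx$, and
$\phi=\Phi_0+\eta^{1/2}\xi(\tau,y)$. Here $\Phi_0$ is a constant, and $\xi$
is real, even in $y$, and of zero mean in the algebra $H^2(\mathbb T^2)$. In
this section brackets denote the mean over the torus. Multiplied by $\eta$,
the right side of Eq.~(\ref{sg}) becomes ${\cal N}=P'\sin\phi+\eta h$, and
the left side acts on $e^{i(n\tau+jy)}$ as multiplication by
\[
\Lambda=\frac\omega4(q^2j^2-n^2)+(qd+\eta d^2)j^2+\frac{i\gamma n}2 .
\]

If $|n|\ne q|j|$, then $|\Lambda|\ge c\omega$. Indeed
$|q^2j^2-n^2|\ge\max(1,|j|)$, so the first term dominates the real part when
$|j|\le c'\omega$ with $c'$ small. For larger $|j|$, either $|n|\ge|j|/2$ and
the imaginary part suffices, or $|n|<|j|/2$ and the first term dominates
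again. On the resonant modes $|n|=q|j|\ne0$ we have
$\Lambda^{-1}=(qdj^2+i\gamma n/2)^{-1}+O(\eta)$ uniformly. Let $R_\eta$ be
the multiplier $\Lambda^{-1}$, set to zero on constants. Then
$R_\eta=R_0+O(\eta)$ in operator norm, where $R_0$ is compact and vanishes
off the resonant modes.

Equation (\ref{sg}) is equivalent to the pair
$\xi=\eta^{-1/2}R_\eta{\cal N}$ and $\av{\cal N}=0$. Using the first
equation, we rewrite the second as
\[
\eta^{-1}\cos\Phi_0\av{P'R_\eta{\cal N}}
+\eta^{-1}\av{P'(\sin\phi-\sin\Phi_0-\eta^{1/2}\xi\cos\Phi_0)}+\av h=0 .
\]
On the modes with $j=0$, $\eta^{-1}R_\eta=\partial_\theta^{-2}+O(\eta)$. So
$R_\eta P'=O(\eta)$, and the first term above equals
$-\av{P^2}\sin\Phi_0\cos\Phi_0+O(\eta^{1/2})$. Up to terms that are
$O(\eta^{1/2})$ in $C^1$ on bounded sets of $(\xi,\Phi_0)$, the pair is
therefore
\begin{equation}\label{limit}
\xi=\cos\Phi_0\,R_0(P'\xi),\qquad
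G_0(\Phi_0)=\tfrac12\sin\Phi_0\,\av{P'\xi^2}.
\end{equation}

The first equation requires
$\xi=\sum_{j\ge1}(A_je^{iqj\tau}+{\rm c.c.})\cos jy$, with
\begin{equation}\label{Aj}
(\gamma/2-ijd)A_j=P_{qj}\cos\Phi_0\,\bar A_j .
\end{equation}
Take $\Phi_0=\Phi_*$. For $j\ge2$ the coefficient on the left has the larger
modulus, so $A_j=0$. For $j=1$ the moduli agree by (\ref{d}), and
Eq.~(\ref{Aj}) fixes the phase of $A_1$ modulo $\pi$. It also gives
\[
\av{P'\xi^2}={\rm Re}(iqP_q\bar A_1^2)=qd|A_1|^2/\cos\Phi_* .
\]
The second equation in (\ref{limit}) is then solved by
\[
|A_1|^2=\frac{2G_0(\Phi_*)}{qd\tan\Phi_*}>0 .
\]

The linearization of (\ref{limit}) at this solution is the identity plus a
compact operator, so it is invertible if its kernel is trivial. An element of
the kernel has only the components $\delta A_1$ and $\delta\Phi_0$, by the
comparison of moduli just used. Equation (\ref{Aj}) gives
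\[
2i\,{\rm Im}(\delta A_1/A_1)+\tan\Phi_*\,\delta\Phi_0=0 .
\]
Hence $\delta\Phi_0=0$ and $\delta A_1/A_1$ is real. The second equation in
(\ref{limit}) now gives $G_0(\Phi_*)\,\delta A_1/A_1=0$, so the kernel is
trivial. The implicit function theorem yields an exact solution
$(\xi,\Phi_0)$ within $O(\eta^{1/2})$ of the limiting one, locally uniformly
in $\Phi_*$. It is smooth because, at fixed $\omega$, $R_\eta$ gains one
derivative. The $H^2$ bound on $\xi$ gives (\ref{const}) and the bound on the
energy. This proves Theorem 2.

The solution fits a ring with $Q=0$ whenever $kL\in2\pi\mathbb Z$. For any
$L$ this happens along a sequence $\omega\to\infty$, and condition
(\ref{init}) then holds. The slow field (\ref{filter}) is independent of
time, and
\[
\frac1L\int_0^L[\Phi_{tt}-\Phi_{xx}+\gamma\Phi_t-G_0(\Phi)]\,dx
\;\to\;-G_0(\Phi_*)\ne0 .
\]
The field thus stays forever at a value that is not an equilibrium of the
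averaged potential. In the parametric model $G_0$ has isolated zeros, so
admissible $\Phi_*$ exist for every $\gamma<\Gamma$. {\em The conclusion of
Theorem 1 then fails already for $N=0$.}

For $h=-\sin\phi$ and $\cos\Phi_*>0$, the detuning $d$ takes all values in
$(-\frac12\sqrt{\Gamma^2-\gamma^2},0)$. The failure therefore occurs at
{\em every} large $\omega$ once $L>4\pi/\sqrt{\Gamma^2-\gamma^2}$. The values
$\gamma=0.2$, $\Delta=2$, $L=10$ used for Fig.~1 of Ref.~\cite{KGP} lie in
this range. A simulation can show the effect only if its grid resolves the
wave number $\omega/2$, as was noted for condensates in Ref.~\cite{Braden}.

\section{Kinks on the infinite line}\label{s5}

Let Eq.~(\ref{avg}) have a kink $\Phi_K(x-Vt)$ with $|V|<1$ and
$\Phi_K'\ne0$ everywhere. Assume that its limits $\Phi_\pm$ are stable,
$G_0'(\Phi_\pm)<0$. By the averaging theorem for ordinary differential
equations \cite{BM}, a hyperbolic equilibrium of the averaged system lies
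within $O(\eta)$ of an exact orbit of period $2\pi\eta$. So Eq.~(\ref{sys})
has uniform periodic states $Y_\pm(t)=Y_\pm^0+O(\eta)$, where
$Y^0_\pm=(\Phi_\pm,0)$. We say that a solution {\em joins} these states if it
differs from them by functions in $H^1\times L^2$ on the two half-lines.

{\bf Theorem 3.} {\em Let $\omega$ be large.

(i) If $\gamma>\Gamma$, there are a velocity $V_*=V+O(\eta)$ and a solution
$\phi_*$ joining $Y_\pm$ such that
\[
\phi_*(x,t+2\pi\eta)=\phi_*(x-2\pi\eta V_*,t),\qquad
\sup_{x,t}|\phi_*-\Phi_K(x-V_*t)|\le C\eta .
\]
Every solution that starts close to it in $X$ converges exponentially in $X$
to one of its translates. The size of the neighborhood and the rate can be
chosen independent of $\omega$.

(ii) If $\gamma<\Gamma\max_\pm|\cos\Phi_\pm|$, every solution joining $Y_\pm$
is Lyapunov unstable in $X$.}

\subsection{Existence and stability}

We start with the linear stability of the averaged kink. Such results are
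known (see Ref.~\cite{GJ}), and we include the short argument. The linearized
equation is $a_{tt}-a_{xx}+\gamma a_t+U(x-Vt)a=0$ with $U=-G_0'(\Phi_K)$. It
defines a semigroup on $X$ in the moving frame. Replace $U$ by a positive
function $U_0$ with the same limits and a small enough derivative. Then
$\int(a_t^2+a_x^2+U_0a^2+\gamma aa_t+\gamma^2a^2/2)dx$ decays exponentially.
Multiplication by $U-U_0$ is compact from $H^1$ to $L^2$, and compact
perturbations preserve the essential growth bound \cite{EN}. It is therefore
enough to examine eigenvalues with ${\rm Re}\,\lambda\ge0$.

For $a=e^{\lambda t}A(x-Vt)$ we have
\[
(1-V^2)A''+V(2\lambda+\gamma)A'=(\lambda^2+\gamma\lambda+U)A .
\]
At either infinity the two characteristic exponents have real parts of
opposite sign. This is clear at $\lambda=0$, and neither exponent can be
imaginary for ${\rm Re}\,\lambda\ge0$. Hence
$B(x)=A(x)\exp[V(\lambda+\gamma/2)x/(1-V^2)]$ also decays exponentially, and
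\[
-(1-V^2)B''+\Big[U+\frac{\gamma^2V^2}{4(1-V^2)}\Big]B
=-\frac{\lambda^2+\gamma\lambda}{1-V^2}B .
\]
The translation mode $\lambda=0$, $A=\Phi_K'$ has no node, so it gives the
ground state. Thus $\lambda^2+\gamma\lambda$ is real and nonpositive, which
forces $\lambda=0$. There is no Jordan block, because the solvability
integral
\[
\int A\,e^{\gamma Vx/(1-V^2)}(\gamma A-2VA')\,dx
=\frac\gamma{1-V^2}\int B^2dx
\]
is nonzero. Put $Y_K=(\Phi_K,-V\Phi_K')$, and let $\ell$ be the adjoint null
vector with $\ell(\partial_xY_K)=1$. It acts by integration against smooth,
exponentially decaying functions. We conclude that the averaged linear flow
decays exponentially on $X_0=\ker\ell$.

Next we build an approximate driven kink. Let $I(\theta,Y)$ be the zero-mean
primitive in $\theta$ of the oscillating part of ${\cal F}(\theta,Y,0)$. It
contains no $x$-derivatives, and its first component depends only on $\theta$
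and $\phi$. Let $\chi_+$ be a smooth step from $0$ to $1$, and
$\chi_-=1-\chi_+$. With $Y_K$ and $\chi_\pm$ evaluated at $x-Vt$, set
\[
Y^a=Y_K+\eta I(\theta,Y_K)
+\sum_\pm\chi_\pm\,[Y_\pm(t)-Y_\pm^0-\eta I(\theta,Y_\pm^0)] .
\]
The square brackets and their time derivatives are $O(\eta)$. The residual of
$Y^a$ in Eq.~(\ref{sys}) vanishes at $x=\pm\infty$, and its $x$-derivatives
are $O(\eta e^{-c|x-Vt|})$. It is thus $O(\eta)$ in $X$. By Gronwall's
inequality, a solution that starts within a distance $\rho$ of $Y_0=Y^a(0)$
stays within $C_T(\rho+\eta)$ of $Y^a$ for $0\le t\le T$. We always choose
$\rho$ and $\eta$ after $T$, so that this distance is below one. The
constants in (\ref{lin}) are then independent of $T$.

Let $y=(a,b)$ solve the linearization along such a solution. Then
$y-\eta I_Y(\theta,Y_K)y$ solves the averaged linear system with a source
bounded by $C_T(\rho+\eta)\|y(0)\|_X$ in $L^2\times H^{-1}$. For $y(0)\in X_0$
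it follows that
\[
\|a(t)\|\le[Ce^{-\kappa t}+C_T(\rho+\eta)]\,\|y(0)\|_X .
\]
Averaging has cost one derivative, and (\ref{lin}) restores it. Given
$\varepsilon>0$, take $T$ to be a multiple of $2\pi\eta$ in $[T_0,T_0+1]$
with $T_0$ large, and then take $\rho$ and $\eta$ small. This yields
$\|y(T)\|_X\le\varepsilon\|y(0)\|_X$. Let $S$ be the time-$T$ map followed by
a translation back through $VT$. For $Y,Y'$ in the $\rho$-ball about $Y_0$ of
the plane $\Sigma=Y_0+X_0$, we obtain
\begin{equation}\label{contr}
\|SY-SY'\|_X\le\varepsilon\|Y-Y'\|_X,\qquad \|SY_0-Y_0\|_X\le C_T\eta .
\end{equation}

Since $\ell(\partial_xY_K)=1$ and $\ell$ is smooth, every $Y$ near $Y_0$ has
a unique small translate $\Pi Y$ in $\Sigma$. The shift is a Lipschitz
function of $Y$, so
\begin{equation}\label{shift}
\|\Pi Y-\Pi Y'\|_X\le C_1(1+\|\partial_xY'\|_X)\|Y-Y'\|_X .
\end{equation}
The iterates $Y_n=(\Pi S)^nY_0$ are translates of the states of one smooth
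solution. As long as they stay in the ball, (\ref{lin}) applied to
$y=\partial_xY$ gives $\|\partial_xY\|_X\le C_2$ along this solution. Neither
$C_1$ nor $C_2$ depends on $T$, and we choose
$\varepsilon=1/[2C_1(1+C_2)]$. By (\ref{contr}) and (\ref{shift}), successive
differences of the $Y_n$ shrink at least by half, starting from $O(\eta)$.
The iterates therefore stay in the ball and converge to a fixed point
$Y_*=Y_0+O(\eta)$, with $\|\partial_xY_*\|_X\le C_2$. The solution starting
from $Y_*$ repeats itself after time $T$, displaced by $V_*T=VT+O(\eta)$.

The same two estimates give
$\|\Pi SY-Y_*\|_X\le\frac12\|Y-Y_*\|_X$ for $Y\in\Sigma$ near $Y_*$. The
shifts accumulated by the two solutions differ by a geometrically convergent
series. Data outside $\Sigma$ are first translated by $\Pi$. This proves
exponential convergence to a translate. Finally, the state reached from $Y_*$
after one period $2\pi\eta$ is within $O(\eta)$ of $Y_*$, and it too repeats
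itself after time $T$ up to a translation. Being attracted to the translates
of $Y_*$, it is one of them. Part (i) follows.

\subsection{Instability and the role of the waveform}

Suppose that $\gamma<\Gamma|\cos\Phi_+|$; the other case is symmetric.
Linearize about $Y_+(t)$ and consider the wave number $k=q\omega/2$. By
Eq.~(\ref{linsys}), $r=b-a_x$ and $l=b+a_x$ obey
\[
r_t+r_x=-\frac\gamma2(r+l)-ml+O(|a|),\qquad
l_t-l_x=-\frac\gamma2(r+l)-mr+O(|a|),
\]
where $|a|=|l-r|/2k$ and $m=P\cos\Phi_++O(\eta)$. Write
$r=R_1e^{ik(x-t)}$ and $l=R_2e^{ik(x+t)}$. Over one period, $(R_1,R_2)$ is
multiplied by the matrix
\[
1-2\pi\eta\begin{pmatrix}\gamma/2&\bar P_q\cos\Phi_+\\
P_q\cos\Phi_+&\gamma/2\end{pmatrix}+O(\eta^2).
\]
One eigenvalue is $1+\pi\eta(\Gamma|\cos\Phi_+|-\gamma)+O(\eta^2)$. The
linearized period map is a Fourier multiplier, continuous in the wave number,
so its spectral radius on $X$ exceeds one.

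A fixed point of a $C^2$ map of a Banach space is unstable if the derivative
there has spectral radius greater than one (Theorem 5.1.5 of
Ref.~\cite{Henry}). Hence arbitrarily small perturbations of $Y_+$ reach a
fixed size in a finite time. By density they may be taken with compact
support. Place such a perturbation far to the right on a solution joining
$Y_\pm$. In the relevant domain of dependence that solution is as close to
$Y_+$ as we wish. Finite propagation speed and continuous dependence show
that the perturbation still reaches half of the fixed size. This proves part
(ii).

For the unbiased parametric model, $h=-\sin\phi$, the stable states are
multiples of $\pi$, and the two parts of Theorem 3 meet at $\gamma=\Gamma$.
This applies to the $2\pi$-kink of Ref.~\cite{KGP}. When $\av{P^2}>1$ it
also applies to the $\pi$-kink of Ref.~\cite{KGS},
\[
\Phi_K=2\tan^{-1}\exp\Big(\frac{x-Vt}{\gamma V}\Big),\qquad
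V=(1+\gamma^2\av{P^2})^{-1/2}.
\]
With the cosine drive this kink requires $\Delta>\sqrt2$. In the continuum
and at high frequency it is therefore unstable for every $\gamma\le\sqrt2$.

The restriction is removed by a different waveform. Take
\[
P=\frac\Delta{\sqrt{n_0}}\sum_{n=1}^{n_0}\sin n\theta,\qquad\mbox{so that}
\quad\av{P^2}=\frac{\Delta^2}2,\quad\Gamma=\frac\Delta{\sqrt{n_0}} .
\]
Equation (\ref{avg}) does not depend on $n_0$, while Theorems 1 and 3(i)
apply as soon as $n_0>(\Delta/\gamma)^2$. Stable $\pi$-kinks thus exist for
any positive damping, at the price of a larger peak force. The general idea
of weakening parametric instabilities by a broadband pump comes from plasma
physics \cite{TK}, and multitone drives have been used for this purpose in
bosonic lattices \cite{Cru}.

\section{Conclusions}\label{s6}

We have shown that the validity of high-frequency averaging in the damped SG
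model is decided by comparing $\gamma$ with $\Gamma=2\max|P_n|$. Above the
threshold, the expansion of Ref.~\cite{KGP} holds on a ring to every order
and for all late times. When $\gamma L\le4\pi$ this is so for all smooth
initial data, which excludes resonant states of the kind found in
Ref.~\cite{Zelik}. The averaged kinks then correspond to exact stable kinks
on the line, including moving kinks and kinks on a rotating background. Below
the threshold, standing waves of amplitude $\omega^{-1/2}$ can hold the slow
field away from every equilibrium of the averaged equation.

All results are for fixed $\gamma$ and sufficiently large $\omega$. They do
not cover the borderline $\gamma=\Gamma$ or the joint limit
$\gamma\sim\omega^{-1}$. We have not determined what happens to energies
above $c\omega^2$ on parametrically driven rings with $\gamma L>4\pi$, nor
whether the standing waves of Theorem 2 are stable. For biased kinks under a
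parametric drive, the range
$\Gamma\max_\pm|\cos\Phi_\pm|\le\gamma\le\Gamma$ also remains open.

\begin{thebibliography}{99}
\bibitem{LL} L.D. Landau and E.M. Lifshitz, {\em Mechanics} (Pergamon,
Oxford, 1960).
\bibitem{KGS} Yu.S. Kivshar, N. Gr{\o}nbech-Jensen, and M.R. Samuelsen,
Phys. Rev. B {\bf 45}, 7789 (1992).
\bibitem{KGP} Yu.S. Kivshar, N. Gr{\o}nbech-Jensen, and R.D. Parmentier,
Phys. Rev. E {\bf 49}, 4542 (1994).
\bibitem{ZML} V. Zharnitsky, I. Mitkov, and M. Levi, Phys. Rev. B {\bf 57},
5033 (1998).
\bibitem{ZMG} V. Zharnitsky, I. Mitkov, and N. Gr{\o}nbech-Jensen, Phys.
Rev. E {\bf 58}, R52 (1998).
\bibitem{AQM} R. Alvarez-Nodarse, N.R. Quintero, and F.G. Mertens, Phys.
Rev. E {\bf 90}, 042916 (2014).
\bibitem{BP} A. Besharat and A.A. Penin, arXiv:2605.28996 (2026).
\bibitem{Citro} R. Citro {\em et al.}, Ann. Phys. (N.Y.) {\bf 360}, 694
(2015).
\bibitem{BO} Z. Bajnok and R. Oberfrank, arXiv:2107.13080 (2021).
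\bibitem{Braden} J. Braden {\em et al.}, arXiv:1712.02356 (2017);
arXiv:1904.07873 (2019).
\bibitem{Billam} T.P. Billam, K. Brown, A.J. Groszek, and I.G. Moss,
arXiv:2104.07428 (2021).
\bibitem{MS} K. Matthies and A. Scheel, Trans. Amer. Math. Soc. {\bf 355},
747 (2003).
\bibitem{VC} M.I. Vishik and V.V. Chepyzhov, Mat. Zametki {\bf 79}, 522
(2006).
\bibitem{Zelik} S. Zelik, Proc. Roy. Soc. Edinburgh A {\bf 136}, 1053
(2006).
\bibitem{BM} N.N. Bogoliubov and Yu.A. Mitropolsky, {\em Asymptotic Methods
in the Theory of Non-Linear Oscillations} (Gordon and Breach, New York,
1961).
\bibitem{JMR} J.-L. Joly, G. M\'etivier, and J. Rauch, J. Funct. Anal.
{\bf 114}, 106 (1993).
\bibitem{CL} I. Chueshov and I. Lasiecka, {\em Long-Time Behavior of Second
Order Evolution Equations with Nonlinear Damping}, Mem. Amer. Math. Soc.
{\bf 195} (2008).
\bibitem{GJ} Th. Gallay and R. Joly, Ann. Sci. \'Ec. Norm. Sup\'er.
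{\bf 42}, 103 (2009).
\bibitem{EN} K.-J. Engel and R. Nagel, {\em One-Parameter Semigroups for
Linear Evolution Equations} (Springer, New York, 2000), Secs. IV.2 and V.3.
\bibitem{Henry} D. Henry, {\em Geometric Theory of Semilinear Parabolic
Equations} (Springer, Berlin, 1981).
\bibitem{TK} J.J. Thomson and J.I. Karush, Phys. Fluids {\bf 17}, 1608
(1974).
\bibitem{Cru} R. Cruickshank, S. Lellouch, M. Bukov, E. Demler, N. Goldman,
and E. Haller, arXiv:2606.31667 (2026).
\end{thebibliography}
\end{document}
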